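\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{rem}[thm]{Remark}

\def\Cliff{\operatorname{Cliff}}
\def\gon{\operatorname{gon}}
\def\Pic{\operatorname{Pic}}
\def\tr{\operatorname{tr}}
\def\length{\operatorname{length}}
\def\PP{{\mathbf P}}
\def\O{{\mathcal O}}
\def\I{{\mathcal I}}
\def\E{{\mathcal E}}

\begin{document}

\title{Secant planes and the gonality of curves on $K3$ surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Ciliberto-Pareschi and Knutsen that
the Donagi-Morrison example is the only complete linear system on a $K3$
surface whose smooth curves do not all have the same gonality. Pencils of
minimal degree are obtained on each curve from Castelnuovo's secant formula,
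and the number of secants is shown to be nonzero by a three-term recurrence
and the Hodge index theorem.

The same argument yields Knutsen's classification of the exceptional curves
on $K3$ surfaces.
\end{abstract}

\maketitle

\section{Introduction} \label{intro}

An unpublished conjecture of Harris and Mumford predicted that linearly
equivalent smooth curves on a complex $K3$ surface have the same gonality.
Donagi and Morrison \cite{dm} found a case where this fails.

\vspace{0.3cm}

\noindent {\bf The Donagi-Morrison example} (cf. \cite[(2.2)]{dm}).
Let $L\sim 3B$, where $B$ is a globally generated line bundle with $B^2=2$
on a $K3$ surface $S$, and let $\pi:S\to\PP^2$ be the morphism of degree two
given by $|B|$. A smooth curve $C\in|L|$ has genus $10$, and $B.C=6$.
Either $\pi$ maps $C$ two-to-one onto a cubic, and $\gon C\le 4$; or $\pi$
maps $C$ birationally onto a sextic, which is smooth because of its genus,
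and $\gon C=5$. Both cases occur, as the pullbacks of cubics form a
hyperplane in $|L|$.

\vspace{0.3cm}

The example is usually stated with a smooth branch sextic, which amounts to
$B$ being ample. When $L$ is not assumed to be ample, the branch sextic must
be allowed to have simple singularities, since the gonality jumps in that
case too. The example is also used in this sense in \cite[\S 3]{kn}.

The following theorem is due to Ciliberto and Pareschi \cite[Thm.~A]{cp} for
ample $L$ and to Knutsen \cite{kn} in general. The main purpose of this note
is to give a simpler proof.

\vspace{0.3cm}

\noindent {\bf Theorem 1.} {\it Let $L$ be a globally generated line bundle
on a $K3$ surface $S$. Unless $(S,L)$ is as in the Donagi-Morrison example,
all smooth curves in $|L|$ have the same gonality.}

\vspace{0.3cm}

A smooth curve $C$ is called {\it exceptional} if $\gon C=\Cliff C+3$.
Eisenbud, Lange, Martens and Schreyer \cite{elms} gave a conjectural
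description of such curves (see \S\ref{S:p2}) and constructed examples on
$K3$ surfaces. Knutsen enlarged their list as follows.

\vspace{0.3cm}

\noindent {\bf The generalized ELMS examples} (cf. \cite[\S 1]{kn}).
These are the line bundles $L\sim 2D+\Gamma$ on a $K3$ surface $S$, where
$D$ and $\Gamma$ are smooth curves with $D^2\ge2$, $\Gamma^2=-2$ and
$\Gamma.D=1$, such that no $B\in\Pic S$ satisfies both $0\le B^2\le D^2-1$
and $0<B.L-B^2\le D^2$.

\vspace{0.3cm}

Our method also gives the second theorem of \cite{kn}.

\vspace{0.3cm}

\noindent {\bf Theorem 2.} {\it If $C$ is a smooth exceptional curve on a
$K3$ surface $S$, then either $C$ is one of the smooth plane sextics in the
Donagi-Morrison example, or $\O_S(C)$ is a generalized ELMS example. The
Eisenbud-Lange-Martens-Schreyer conjecture holds for $C$.}

\vspace{0.3cm}

The proof of Theorem 1 in \cite{cp,kn} starts from the fact that a pencil of
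small degree on one curve of $|L|$ produces a decomposition $L\sim M+N$. So
does ours. The difficulty is to return from the decomposition to a pencil of
degree $M.N$ on {\it every} smooth curve of $|L|$. For ample $L$ this is
done in \cite{cp} by a study of families of pencils and of their
Lazarsfeld-Mukai bundles. The proof in \cite{kn} uses the ample case, then
deforms $S$ to a surface of Picard number two, degenerates to reducible
curves, and estimates the fibres of an incidence variety.

We replace all of this by a computation on a single curve $C$. The bundle
$N$ cuts out a $g^r_{M.N+2r-2}$ on $C$, where $r=\frac12N^2+1$, and
projection from a $(2r-2)$-secant $(r-2)$-plane gives the required pencil.
Such a plane exists as soon as Castelnuovo's virtual number of them is
nonzero. Suitably normalized, these numbers satisfy a recurrence
$y_{i+1}=\lambda_iy_i-y_{i-1}$. If $M.N$ is minimal, then, outside three
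boundary cases that have closed formulas, the Hodge index theorem gives
$\lambda_i>2$ at every step but the last. The only zeros that remain
correspond to the two examples above. Ampleness plays no role, and the proof
of Theorem 1 uses no result of \cite{cp} or \cite{kn} and nothing about
Clifford indices.

The use of secant formulas to bound the gonality comes from \cite{elms} and
from Coppens and Martens \cite{cm}; generating functions for such formulas
were studied by Cotterill \cite{co}. Decompositions with $M.N$ minimal are a
standard tool, see \cite{jk,kn}. What we believe to be new is the
nonvanishing statement in Lemma \ref{lemma:convex} and its application in
Proposition \ref{prop:main}.

Section \ref{S:1} treats Castelnuovo's numbers and does not involve $K3$
surfaces. Theorem 1 is proved in Section \ref{S:p1}, together with a formula
for the gonality. In Section \ref{S:p2} we obtain Theorem 2 with the help of
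the theorem of Green and Lazarsfeld \cite{gl}, following the outline of
\cite[\S 4]{kn}.

\section{Some results on secant planes} \label{S:1}

Curves are irreducible and projective over the complex numbers. Fix integers
$g\ge0$ and $k\ge2$. Let $F$ denote Gauss's hypergeometric series, set
\[
G(t):=t\,F(k,k+1;2;t)
=\sum_{j\ge0}\frac1{j+1}\binom{k+j}{j}\binom{k+j-1}{j}t^{j+1},
\]
and define numbers $\gamma_r=\gamma_r(g,k)$ by
\begin{equation} \label{eq:def}
P(t)=\sum_{r\ge0}\gamma_rt^r:=(1-t)^g\,G(t).
\end{equation}
Thus $\gamma_0=0$ and $\gamma_1=1$.

The first lemma is Castelnuovo's classical count of $(2r-2)$-secant
$(r-2)$-planes (cf. \cite[VIII, \S 4]{acgh} and \cite[\S 1]{elms}). We
recall the computation, to make clear that the linear series may be
incomplete, have base points, or fail to be birational.

\begin{lemma} \label{lemma:secant}
Let $C$ be a smooth curve of genus $g$ carrying a $g^r_{k+2r-2}$ with
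$r\ge2$. If $\gamma_r\ne0$, then $\gon C\le k$.
\end{lemma}

\begin{proof}
Put $m=r-1$, and let the series be given by $V\subseteq H^0(A)$, so that
$\dim V=m+2$ and $\deg A=k+2m$. On the symmetric product $C^{(2m)}$ let $\E$
be the bundle of rank $2m$ with fibre $H^0(A\otimes\O_Z)$ at $Z$, and write
$c_i=c_i(\E)$. If the evaluation map $V\otimes\O\to\E$ has rank at most $m$
at some $Z$, then $A(-Z)$ has degree $k$ and at least two sections, and we
are done. If there is no such $Z$, then $c_m^2-c_{m-1}c_{m+1}=0$ by
Porteous' formula \cite[Thm.~14.4]{fu}. It is therefore enough to show that
this number equals $\gamma_r$.

Let $x$ be the class of the divisors containing a given point, and $\theta$
the pullback of the theta class. By \cite[VIII, \S 2]{acgh} and Poincar\'e's
formula,
\[
\sum_ic_iu^i=(1-ux)^{g-k-1}\exp\Big(\frac{u\theta}{1-ux}\Big),
\qquad x^{2m-i}\,\frac{\theta^i}{i!}=\binom gi .
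\]
So a class of top degree is evaluated by setting $x=1$ and replacing
$\exp(w\theta)$ by $(1+w)^g$. For $a+b=2m$, it follows that $c_ac_b$ is the
coefficient of $u^av^b$ in
\[
\big((1-u)(1-v)\big)^{g-k-1}\Big(1+\frac u{1-u}+\frac v{1-v}\Big)^g
=\frac{(1-uv)^g}{(1-u)^{k+1}(1-v)^{k+1}} .
\]
Hence $c_m^2-c_{m-1}c_{m+1}$ equals
\[
\sum_{j=0}^m(-1)^{m-j}\binom g{m-j}
\left[\binom{k+j}{j}^2-\binom{k+j-1}{j-1}\binom{k+j+1}{j+1}\right].
\]
The bracket is $\frac1{j+1}\binom{k+j}j\binom{k+j-1}j$, so the sum is
$\gamma_{m+1}$.
\end{proof}

When $g$ is close to $2k$, the numbers $\gamma_r$ have closed expressions
(compare \cite[Cor.~1.3]{elms}). We only need their signs.

\begin{lemma} \label{lemma:small}
Let $m\ge1$ be an integer.
\begin{itemize}
\item[(i)] If $g=2k-1$ and $m\le k-2$, then $\gamma_{m+1}>0$.
\item[(ii)] If $g=2k$ and $m\le k-1$, then $\gamma_{m+1}=0$ if and only if
$k=2m+1$.
\item[(iii)] If $g=2k+1$ and $k=2m$, then $\gamma_{m+1}<0$.
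\end{itemize}
\end{lemma}

\begin{proof}
Euler's identity $F(a,b;c;t)=(1-t)^{c-a-b}F(c-a,c-b;c;t)$
\cite[Thm.~2.2.5]{aar} turns \eqref{eq:def} into
\[
\sum_{j\ge0}\gamma_{j+1}t^j=(1-t)^{g-2k+1}\sum_{j\ge0}\nu_jt^j,
\qquad \nu_j:=\frac1{j+1}\binom{k-1}j\binom{k-2}j .
\]
We have $\nu_j>0$ for $0\le j\le k-2$. Put $\delta_0:=\nu_0=1$ and
\[
\delta_j:=\nu_j-\nu_{j-1}=\frac{k(k-2j-1)}{j(j+1)}\,\nu_{j-1}
\qquad (j\ge1).
\]
Then $\delta_j$ has the sign of $k-2j-1$ for $0\le j\le k-1$. In the three
cases $\gamma_{m+1}$ is $\nu_m$, $\delta_m$ and $\delta_m-\delta_{m-1}$
respectively, and in the last case $\delta_m<0<\delta_{m-1}$.
\end{proof}

The next lemma is the key point. Its two inequalities on $k$ will come from
minimality and from the Hodge index theorem.

\begin{lemma} \label{lemma:convex}
Assume that $g=k+m+p+1$, where $1\le m\le p$ are integers with
\[ k\ge4m \qquad\mbox{and}\qquad k^2\ge4mp. \]
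Then $\gamma_{m+1}>0$, unless $(m,p,k)=(1,4,4)$.
\end{lemma}

\begin{proof}
The coefficients of $G=\sum a_it^i$ satisfy
$i(i+1)a_{i+1}=(k+i)(k+i-1)a_i$, that is,
\[ t(1-t)G''-2ktG'=k(k-1)G. \]
Substituting $G=(1-t)^{-g}P$ and writing $h:=g-k+1=m+p+2$, we get
\[ t\big[(1-t)^2P''+2(h-1)(1-t)P'+h(h-1)P\big]=k(k-1)P. \]
For $i\ge1$, the coefficient of $t^i$ in this identity reads
\[
i(i+1)\gamma_{i+1}+2i(h-i)\gamma_i+(h-i)(h-i+1)\gamma_{i-1}
=k(k-1)\gamma_i .
\]
Set $y_i:=\gamma_i/\binom hi$ for $0\le i\le m+1$, so that $y_0=0$ and
$y_1>0$. After division by $i(h-i)\binom hi$ the relation becomes
\begin{equation} \label{eq:rec}
y_{i+1}=\lambda_iy_i-y_{i-1},\qquad
\lambda_i:=\frac{k(k-1)}{i(h-i)}-2\qquad(1\le i\le m).
\end{equation}

Let $1\le i\le m-1$. As $m\le h/2$, the hypotheses give
\begin{align*}
4i(h-i)\le4(m-1)(p+3)&\le k^2-\frac{k^2}m+12(m-1)\\
&<k^2-4k+3k=k(k-1).
\end{align*}
Thus $\lambda_i>2$, and induction on $i$ in \eqref{eq:rec} shows that
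\[ 0=y_0<y_1<\dots<y_m. \]

For the last step we have $4m(h-m)=4mp+8m\le k^2+2k$, whence
\[ \lambda_m\ge\frac{2k-8}{k+2}. \]
If $m\ge3$, then $k\ge12$, so $\lambda_m>1$ and $y_{m+1}>y_m-y_{m-1}>0$.
If $m=2$, then $k\ge8$, so $\lambda_2\ge\frac45$ and
$y_3=(\lambda_1\lambda_2-1)y_1>0$.
If $m=1$, then $k\ge4$, so $y_2=\lambda_1y_1\ge0$, with equality only if
$k=4$ and $4p=k^2$.
\end{proof}

\begin{rem}
{\rm The number $\gamma_2=\binom{k+1}2-g$ counts the nodes of a plane curve
of degree $k+2$ and geometric genus $g$. The exception in Lemma
\ref{lemma:convex} has $k=4$ and $g=10$, so it corresponds to smooth plane
sextics.}
\end{rem}

\section{Proof of Theorem 1} \label{S:p1}

Let $L$ be a globally generated line bundle on a $K3$ surface $S$. If
$L^2=0$, any smooth curve in $|L|$ is elliptic and there is nothing to
prove. So assume that $L^2=2g-2>0$. We will often use the Hodge index
theorem in the following form: a class $R\in\Pic S$ with $R.L=0$ and
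$R^2\ge0$ is trivial.

Call a decomposition $L\sim M+N$ in $\Pic S$ {\it admissible} if
\[ M^2\ge0,\qquad N^2\ge0,\qquad M.L>0,\qquad N.L>0. \]
We always order the summands so that $M.L\ge N.L$. This is equivalent to
$M^2\ge N^2$, because $M^2-N^2=(M-N).L$. The {\it degree} of the
decomposition is $M.N$. By the Hodge index theorem the degree is positive
and $(M.N)^2\ge M^2N^2$. An admissible decomposition is {\it minimal} if no
admissible decomposition has smaller degree. It is {\it of ELMS type} if
$R:=M-N$ satisfies $R^2=-2$ and $R.L=0$. In that case, since $R^2=L^2-4M.N$
and $L\sim2N+R$, we have
\begin{equation} \label{eq:elms}
g=2M.N,\qquad R.N=1,\qquad R.M=-1.
\end{equation}

We first pass from decompositions to pencils.

\begin{prop} \label{prop:main}
Let $L\sim M+N$ be a minimal decomposition of degree $k$, with $g\ge2k-1$.
Assume that some smooth curve $C\in|L|$ has $\gon C>k$. Then $N^2>0$, and
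$N$ is globally generated if it is nef. Moreover, either
\begin{itemize}
\item[(a)] $k=4$ and $(S,L)$ is as in the Donagi-Morrison example; or
\item[(b)] the decomposition is of ELMS type.
\end{itemize}
\end{prop}

\begin{proof}
Write $N^2=2m$, $M^2=2p$ and $R=M-N$. Then $0\le m\le p$, $k^2\ge4mp$ and
\[ g=k+m+p+1,\qquad R^2=2(g-2k-1),\qquad R.L=2(p-m). \]
As $L$ is nef, $h^0(-N)=h^0(-M)=0$. Hence $h^0(N)\ge m+2$ by Riemann-Roch,
and $H^0(N)$ injects into $H^0(\O_C(N))$. Since $N.L=k+2m$, the curve $C$
carries a $g^{m+1}_{k+2m}$. From $\gon C>k$ we get $m\ge1$, so that $k\ge2$,
and Lemma \ref{lemma:secant} gives
\begin{equation} \label{eq:zero}
\gamma_{m+1}(g,k)=0.
\end{equation}

If $N$ is nef but not globally generated, then $N\sim(m+1)E+\Gamma$ for a
smooth elliptic curve $E$ and a smooth rational curve $\Gamma$, by
\cite[2.7]{sd}. Then $(m+1)E.L\le k+2m\le(m+1)k$, so $|E|$ cuts out a pencil
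of degree at most $k$ on $C$, a contradiction. It remains to prove that (a)
or (b) holds.

If $g=2k-1$, then $k=m+p+2$, and Lemma \ref{lemma:small}(i) contradicts
\eqref{eq:zero}.

If $g=2k$, then $R^2=-2$ and $k=m+p+1$. By \eqref{eq:zero} and Lemma
\ref{lemma:small}(ii) we have $p=m$. Thus $R.L=0$ and (b) holds.

Finally let $g\ge2k+1$, so that $R^2\ge0$. If $R.L=0$, then $R\sim0$, whence
$g=2k+1$ and $k=2m$, and Lemma \ref{lemma:small}(iii) contradicts
\eqref{eq:zero}. Therefore $R.L>0$, and $R$ and $2N$ are the summands of
another admissible decomposition of $L$. By minimality,
\[ k\le R.(2N)=2k-4m, \]
that is, $k\ge4m$. Now Lemma \ref{lemma:convex} and \eqref{eq:zero} give
$N^2=2$, $M^2=8$ and $k=4$. Then $(M-2N)^2=(M-2N).L=0$, so $L\sim3N$. In
particular $N$ is nef, hence globally generated, and (a) holds.
\end{proof}

In the opposite direction we use the standard argument of Lazarsfeld
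\cite{la} and Donagi-Morrison \cite[Lemma 4.4]{dm}. The last paragraph of
the proof is adapted from \cite[\S 2]{kn}.

\begin{lemma} \label{lemma:lm}
If a smooth curve $C\in|L|$ has gonality $d$ and $g\ge2d-1$, then $L$ has an
admissible decomposition of degree at most $d$ that is not of ELMS type.
\end{lemma}

\begin{proof}
Let $|A|$ be a $g^1_d$ on $C$; it is complete and base point free. Its
Lazarsfeld-Mukai bundle $E$ is the dual of the kernel of
$H^0(A)\otimes\O_S\to A$. By \cite[\S 1]{la}, $E$ is locally free of rank
two with $\det E=L$, $c_2(E)=d$ and $h^0(E^*)=0$, and there is an exact
sequence
\[ 0\to H^0(A)^*\otimes\O_S\to E\to\omega_C\otimes A^{-1}\to0. \]
Since $h^1(\O_S)=0$ and $h^0(\omega_C\otimes A^{-1})=g-d+1>0$, the bundle
$E$ is globally generated off a finite set.

By Serre duality and Riemann-Roch,
$2h^0(E\otimes E^*)\ge\chi(E\otimes E^*)=2g-4d+6\ge4$. So $E$ has a
nonscalar endomorphism. Subtracting one of its eigenvalues at a point, we
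obtain an endomorphism $\varphi\ne0$ with $\det\varphi=0$. Its kernel and
image give an exact sequence
\begin{equation} \label{eq:ext}
0\to M\to E\to N\otimes\I_Z\to0,
\end{equation}
with $M$ and $N$ line bundles and $Z$ finite. Here $L\sim M+N$ and
$d=M.N+\length Z$. The trace of $\varphi$ is constant and
$\varphi^2=(\tr\varphi)\varphi$. If $\tr\varphi=0$, then
$N\otimes\I_Z\subseteq M$, so $M.L\ge N.L$. Otherwise $E\simeq M\oplus N$,
and we may order the summands so that again $M.L\ge N.L$. The bundle $N$ is
globally generated off a finite set, hence nef, and it is nontrivial because
$h^0(E^*)=0$. Thus $N^2\ge0$ and $N.L>0$, and the decomposition is
admissible, of degree at most $d$.

Suppose that it is of ELMS type, and let $R=M-N$. By \eqref{eq:elms} we have
$2M.N=g\ge2d-1$, so $Z=\emptyset$. Further, $h^2(R)=h^0(-R)=0$ because
$R.N=1$, and $h^0(R)\le1$ because $R.L=0$. As $\chi(R)=1$, it follows that
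$R$ is effective and $h^1(R)=0$. Hence \eqref{eq:ext} splits. Then $M$ is
also a quotient of $E$ and is nef, contradicting $R.M=-1$.
\end{proof}

Theorem 1 now follows, in a more precise form.

\begin{thm} \label{thm:formula}
Let $\kappa$ be the minimum of $\lfloor\frac{g+3}2\rfloor$ and the degrees
of all admissible decompositions of $L$ that are not of ELMS type. If
$(S,L)$ is not as in the Donagi-Morrison example, then every smooth curve
$C\in|L|$ has gonality $\kappa$.
\end{thm}

\begin{proof}
Let $d=\gon C$. The existence theorem of Brill-Noether theory \cite[V]{acgh}
gives $d\le\lfloor\frac{g+3}2\rfloor$. Note that an integer $n$ is smaller
than $\lfloor\frac{g+3}2\rfloor$ if and only if $g\ge2n-1$.

If $d<\kappa$, then $g\ge2d-1$, and Lemma \ref{lemma:lm} contradicts the
definition of $\kappa$.

If $d>\kappa$, then $g\ge2\kappa-1$, and $\kappa$ is the degree of an
admissible decomposition not of ELMS type. This decomposition is minimal,
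since by \eqref{eq:elms} the degree of one of ELMS type is the integer
$\frac g2\ge\kappa-\frac12$. This contradicts Proposition \ref{prop:main}.
\end{proof}

\section{Proof of Theorem 2} \label{S:p2}

The {\it Clifford dimension} of a curve is the least value of $h^0(A)-1$
among the line bundles $A$ computing its Clifford index. The conjecture of
\cite{elms} reads as follows.

\vspace{0.3cm}

\noindent {\bf Conjecture (Eisenbud, Lange, Martens, Schreyer).}
{\it For a smooth curve $C$ of Clifford dimension $r\ge3$:
\begin{itemize}
\item[(a)] the genus is $4r-2$ and the Clifford index is $2r-3$;
\item[(b)] exactly one line bundle $A$ computes the Clifford index;
\item[(c)] $A$ is a theta characteristic, and embeds $C$ in $\PP^r$ with
arithmetically Cohen-Macaulay image;
\item[(d)] the gonality is $2r$, and the pencils of degree $2r$ form a
one-dimensional family, each arising from $|A|$ by subtracting $2r-3$
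points.
\end{itemize}}

\vspace{0.3cm}

By \cite[\S 3]{elms}, a curve satisfying (a) also satisfies (b)-(d).

As in \cite{kn}, we use the theorem of Green and Lazarsfeld \cite{gl} in the
following form, for which see \cite{ma}, \cite[\S 8]{kn01} or \cite{jk}:
{\it if a smooth curve $C$ of genus $g$ on a $K3$ surface has Clifford index
$c<\lfloor\frac{g-1}2\rfloor$, then $C\sim M+N$ with $h^0(M),h^0(N)\ge2$,
$h^1(M)=h^1(N)=0$ and $M.N=c+2$.} Such a decomposition is admissible, by
Riemann-Roch and the Hodge index theorem.

Let now $C\subset S$ be exceptional, of genus $g$ and Clifford index $c$.
The bundle $L:=\O_S(C)$ is globally generated by \cite{sd}. From
$c+3=\gon C\le\frac{g+3}2$ we get $g\ge2c+3$, so the theorem just quoted
applies. Hence minimal decompositions of $L$ exist, and their degree $k$
satisfies
\[ k\le c+2<\gon C\qquad\mbox{and}\qquad g\ge2k-1. \]
Proposition \ref{prop:main} therefore applies to each of them. If case (a)
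of the proposition occurs, then $\gon C>4$, so $C$ is a smooth plane sextic
in the Donagi-Morrison example. Its Clifford dimension is two, and we are
done.

We may thus assume that every minimal decomposition is of ELMS type. Then
$2k=g\ge2c+3$, so $k=c+2$. Fix an ample class $H$, and choose a minimal
decomposition $L\sim M+N$ for which the positive integer $N.H$ is least.
Recall that $N^2>0$.

We claim that $N$ is nef. If not, $N.\Delta<0$ for a smooth rational curve
$\Delta$. The reflected class $N':=N+(N.\Delta)\Delta$ lies in the positive
cone and satisfies ${N'}^2=N^2$ and $0<N'.L\le N.L$. So $L\sim(L-N')+N'$ is
admissible of degree at most $k$, while $N'.H<N.H$. This contradiction
proves the claim. By Proposition \ref{prop:main}, $N$ is globally generated,
so $|N|$ contains a smooth curve $D$. By \eqref{eq:elms} we have
$D^2=k-1$, and this is at least $2$.

The class $R=M-N$ has $R^2=-2$ and $R.N=1$, so it is effective by
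Riemann-Roch. Its components are orthogonal to $L$, hence are smooth
rational curves, and one of them, say $\Gamma$, has $\Gamma.N=1$. Then
$\Gamma.R=\Gamma.(L-2N)=-2$, so $(R-\Gamma)^2=(R-\Gamma).L=0$. Therefore
$R\sim\Gamma$ and $L\sim2D+\Gamma$.

Suppose that $B\in\Pic S$ has $0\le B^2\le D^2-1$ and $0<B.L-B^2\le D^2$.
Then $0<B.L\le2D^2-1<\frac12L^2$, so $L\sim(L-B)+B$ is admissible of degree
at most $D^2<k$, which is impossible. Hence $L$ is a generalized ELMS
example.

Finally, let $r$ be the Clifford dimension of $C$, and let $A$ compute the
Clifford index with $h^0(A)=r+1$. As $C$ is exceptional, $r\ge2$. We have
$\deg A=c+2r=k+2r-2$. Since $\omega_C\otimes A^{-1}$ also computes the
Clifford index, $\deg A\le g-1=2k-1$, so $r-1\le k-1$. Now $\gamma_r(g,k)=0$
by Lemma \ref{lemma:secant}, and Lemma \ref{lemma:small}(ii) gives $k=2r-1$.
Thus $g=4r-2$ and $c=2r-3$. This is part (a) of the conjecture, and the
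proof of Theorem 2 is complete.

\begin{thebibliography}{ELMS}

\bibitem[AAR]{aar} G.~E.~Andrews, R.~Askey, R.~Roy,
{\it Special functions}, Cambridge University Press, 1999.

\bibitem[ACGH]{acgh} E.~Arbarello, M.~Cornalba, P.~A.~Griffiths, J.~Harris,
{\it Geometry of algebraic curves, Vol.~I}, Grundlehren Math. Wiss.
{\bf 267}, Springer, 1985.

\bibitem[CP]{cp} C.~Ciliberto, G.~Pareschi,
{\it Pencils of minimal degree on curves on a $K3$ surface},
J. Reine Angew. Math. {\bf 460} (1995), 15--36.

\bibitem[CM]{cm} M.~Coppens, G.~Martens,
{\it Secant spaces and Clifford's theorem},
Compositio Math. {\bf 78} (1991), 193--212.

\bibitem[Co]{co} E.~Cotterill,
{\it Geometry of curves with exceptional secant planes: linear series along
the general curve}, arXiv:0706.2049.

\bibitem[DM]{dm} R.~Donagi, D.~R.~Morrison,
{\it Linear systems on $K3$-sections},
J. Differential Geom. {\bf 29} (1989), 49--64.

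\bibitem[ELMS]{elms} D.~Eisenbud, H.~Lange, G.~Martens, F.-O.~Schreyer,
{\it The Clifford dimension of a projective curve},
Compositio Math. {\bf 72} (1989), 173--204.

\bibitem[Fu]{fu} W.~Fulton, {\it Intersection theory}, Springer, 1984.

\bibitem[GL]{gl} M.~Green, R.~Lazarsfeld,
{\it Special divisors on curves on a $K3$ surface},
Invent. Math. {\bf 89} (1987), 357--370.

\bibitem[JK]{jk} T.~Johnsen, A.~L.~Knutsen,
{\it $K3$ projective models in scrolls},
Lecture Notes in Math. {\bf 1842}, Springer, 2004.

\bibitem[Kn1]{kn01} A.~L.~Knutsen,
{\it On $k$th order embeddings of $K3$ surfaces and Enriques surfaces},
Manuscripta Math. {\bf 104} (2001), 211--237.

\bibitem[Kn2]{kn} A.~L.~Knutsen,
{\it On two conjectures for curves on $K3$ surfaces},
Internat. J. Math. {\bf 20} (2009), 1547--1560; arXiv:0705.0302.

\bibitem[La]{la} R.~Lazarsfeld,
{\it Brill-Noether-Petri without degenerations},
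J. Differential Geom. {\bf 23} (1986), 299--307.

\bibitem[Ma]{ma} G.~Martens, {\it On curves on $K3$ surfaces}, in:
Algebraic curves and projective geometry (Trento, 1988),
Lecture Notes in Math. {\bf 1389}, Springer, 1989, 174--182.

\bibitem[SD]{sd} B.~Saint-Donat,
{\it Projective models of $K3$ surfaces},
Amer. J. Math. {\bf 96} (1974), 602--639.

\end{thebibliography}

\end{document}
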